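# A short proof of the Liang–Sen–Sur theorems on Langevin dynamics in spiked matrix models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Sen and Sur determined the high-dimensional limit of Langevin dynamics in a spiked matrix model, and its long-time overlap with the signal. We give short, self-contained proofs of both results. The finite system and its limit solve the same kind of ordinary differential equation in $L^2$, so convergence follows from Gronwall's inequality. The phase transition follows from a scalar inequality $\liminf h\ge a+q\liminf h$ and its counterpart for $\limsup h$. This argument also covers the critical temperature, general noise spectra and strictly convex confining potentials.

## 1. Results

### 1.1 The model

We use the setting of [LSS]. Fix $\lambda,\beta>0$, $\rho\in[0,1]$, and a function $f$ on $[0,\infty)$ such that $f'$ is non-negative and Lipschitz. Let
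$$J=N^{-1}vv^\top+G^\top DG .$$
The vector $v\in\mathbb R^N$, written $\sqrt N V$ in [LSS], has i.i.d. $\mathcal N(0,\lambda)$ entries. The matrix $G$ is Haar orthogonal, and $D=\operatorname{diag}(\sigma^1,\dots,\sigma^N)$ is deterministic. The empirical law $\mu_N$ of the $\sigma^i$ converges weakly to a compactly supported law $\mu$, and the extreme $\sigma^i$ converge to the edges $d_\pm$ of its support.

Let $W$ be a standard Brownian motion independent of $G$, and let
$$dX_t=JX_t\,dt-f'(N^{-1}|X_t|^2)X_t\,dt+\beta^{-1/2}dW_t. \tag{1}$$
The observables are
$$R^N(t)=N^{-1}v\cdot X_t,\qquad K^N(t,s)=N^{-1}X_t\cdot X_s .$$
Put $u^i=(Gv)^i$, $Y=GX$ and $B=GW$, so that $B$ is again a standard Brownian motion. We assume one of two initial conditions.

* **(i)** The pairs $(v^i,X_0^i)$ are i.i.d. and independent of $(G,W)$.
* **(ii)** The pairs $(u^i,Y_0^i)$ are i.i.d. and independent of $B$.

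In either case the pairs have a fixed law with second-moment matrix
$$\Sigma=\begin{pmatrix}\lambda&\rho\sqrt\lambda\\ \rho\sqrt\lambda&1\end{pmatrix}.$$
No higher moments of the initial condition are assumed.

An almost sure statement requires the systems for different $N$ to be defined on one probability space. We allow any joint construction for which
$$N^{-1}|X_0|^2\to1\quad\text{a.s.} \tag{2}$$
By the strong law, (2) holds when the pairs are the first $N$ terms of one i.i.d. sequence. It is also necessary, being the case $t=s=0$ of Theorem A.

### 1.2 The limiting equations

Let $\sigma\sim\mu$ be independent of a pair $(u,y_0)$. This pair is $\mathcal N(0,\Sigma)$ in case (i) and has the law of $(u^1,Y_0^1)$ in case (ii). For continuous functions $R,K$ with $K(t):=K(t,t)\ge0$, define the random variables
$$P_{r,t}=\exp\Big(\sigma(t-r)-\int_r^tf'(K(\tau))\,d\tau\Big),\qquad m_t=P_{0,t}\,y_0+u\int_0^tP_{r,t}R(r)\,dr .$$
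The Crisanti–Horner–Sommers–Cugliandolo–Kurchan equations of the model are
$$R(t)=\mathbb E[u\,m_t],\qquad K(t,s)=\mathbb E[m_tm_s]+\beta^{-1}\int_0^{t\wedge s}\mathbb E[P_{r,t}P_{r,s}]\,dr. \tag{3}$$
Multiplying out $um_t$ and $m_tm_s$ gives the two equations of [LSS, Theorem 1.1], term by term.

**Theorem A** ([LSS, Theorem 1.1]). *For every $T$, system (3) has a unique continuous solution for times in $[0,T]$. Almost surely, $R^N\to R$ uniformly on $[0,T]$ and $K^N\to K$ uniformly on $[0,T]^2$.*

We have corrected one misprint. The April 2022 version of [LSS] prints the law of $(u,\sigma,y_0)$ as a product of three factors, with $u\sim\mathcal N(0,1)$. That would give $R(0)=0$, whereas $R^N(0)\to\rho\sqrt\lambda$. System (3) depends on the law of $(u,y_0)$ only through $\Sigma$, and our $\Sigma$ is the one used in the calculations of [LSS, Section 2].

For the long-time limit, let $S(x)=\mathbb E[(x-\sigma)^{-1}]$.

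**Theorem B.** *Suppose that $\lambda S(\theta)=1$ for some $\theta>d_+$, that $f'$ is strictly increasing, and that $f'(\kappa)=\theta$ for some $\kappa>0$. Then $K(t)>0$ for all $t$. If $\rho=0$, then $R\equiv0$. If $\rho>0$, then*
$$\lim_{t\to\infty}\frac{R(t)^2}{\lambda K(t)}=\Big(1-\frac1{2\beta\lambda\kappa}\Big)_+\cdot\frac{1}{\lambda^2|S'(\theta)|}.$$

**Corollary C** ([LSS, Theorem 1.2], with the critical case added). *Let $f(x)=x^2/2$, let $\mu$ be the semicircle law on $[-\sigma_\star,\sigma_\star]$, and let $\lambda>\sigma_\star/2$. Put $\tilde\lambda=\lambda+\sigma_\star^2/(4\lambda)$. If $\beta<\sigma_\star^{-2}$, the equation $s=\beta^{-1}S(s/2)$ has two real roots; let $s_\beta$ be the larger. Otherwise let $s_\beta=2\sigma_\star$. Then*
$$\lim_{t\to\infty}\frac{R(t)^2}{\lambda K(t)}=\begin{cases}\Big(1-\dfrac{1}{2\beta\lambda\tilde\lambda}\Big)\Big(1-\dfrac{\sigma_\star^2}{4\lambda^2}\Big)&\text{if }\rho>0\text{ and }2\tilde\lambda>s_\beta,\\[2mm]0&\text{otherwise.}\end{cases}$$

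### 1.3 Previous work and what is new

The only earlier proofs of these theorems known to me are those of Liang, Sen and Sur. They build on the analysis of the unspiked model by Ben Arous, Dembo and Guionnet [BDG].

Other work treats neighbouring problems. Bodin and Macris [BM] solve the noiseless gradient flow. Fan, Misiakiewicz, Wang and Wen [FMWW] obtain a mean-field limit for orthogonally invariant disorder and coordinatewise drifts, using approximate message passing. Gheissari, Grant and Yu [GGY] study mixing times of the spiked model on the sphere, and refer to [LSS] for the limit on bounded time intervals.

The contributions of this paper are as follows.

1. **A shorter proof of Theorem A.** The proof in [LSS] expands $K^N$ into fifteen groups of terms and expresses these through twelve families of empirical statistics. It then runs a Picard iteration on the expanded system, proves continuity of the fixed point, and establishes uniform convergence of the statistics through Hölder estimates. Here one ODE lemma and one law of large numbers suffice. We never expand $K^N$, and we need no equicontinuity estimate.

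2. **A shorter proof of the phase transition.** The proof in [LSS] uses Laplace transforms, a contour integral around a branch cut, asymptotics of triple integrals, and a Tauberian lemma from [BDG]. Here we use one explicit eigenvector and Fatou's lemma.

3. **A stronger long-time result.** Theorem B is not restricted to the semicircle law or to $f(x)=x^2/2$. It includes the critical case $2\tilde\lambda=s_\beta$, which [LSS] does not cover.

Several ingredients are borrowed. Viewing a particle system and its limit as one equation with different inputs is Tanaka's idea [T], developed by Coghi, Deuschel, Friz and Maurelli [CDFM]. Their main theorem assumes a globally Lipschitz drift, which (1) does not have, so we prove what we need directly. The integrating factor in Section 3 is classical for spherical models [CD, BDG] and is also used in [LSS]. The quantities $\theta$ and $1/(\lambda^2|S'(\theta)|)$ are the outlier location and squared eigenvector overlap of Benaych-Georges and Nadakuditi [BN].

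No result from these papers is used in the proofs. Besides standard analysis and Itô's isometry, we use two textbook facts about probability measures on a separable metric space [D, §§11.4 and 11.7].

* Weak convergence can be tested on a countable family of bounded continuous functions.
* (Skorokhod representation.) If $\nu_N\to\nu$ weakly, there are random elements $\zeta_N\sim\nu_N$ and $\zeta\sim\nu$ on one probability space with $\zeta_N\to\zeta$ a.s.

## 2. Proof of Theorem A

We may assume $T>0$.

### 2.1 An ordinary differential equation

**Lemma 1.** *Let $H$ be a real Hilbert space, $A$ a bounded operator on $H$, and $\xi\in C([0,T];H)$. The equation*
$$y_t=\xi_t+\int_0^t\big(Ay_r-f'(\|y_r\|^2)\,y_r\big)\,dr \tag{4}$$
*has a unique solution in $C([0,T];H)$. Suppose that $\sup_N\|A_N\|<\infty$, that $A_Nx\to Ax$ for every $x\in H$, and that $\xi^N\to\xi$ uniformly. Then the solutions $y^N$ for $(A_N,\xi^N)$ converge uniformly to $y$.*

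*Proof.* For $x=y-\xi$, equation (4) is an ODE started at $0$. Its right side is continuous in $t$, and Lipschitz in $x$ on bounded sets, uniformly in $t$. By Picard–Lindelöf it has a unique solution, which continues as long as it stays bounded.

Choose $\alpha\ge\|A\|$ and $\ell>\sup_t\|\xi_t\|$. Whenever $\|x_t\|\ge\ell$, we have $\langle x_t,y_t\rangle\ge0$ and $\|y_t\|\le2\|x_t\|$. Since $f'\ge0$, at such times
$$\frac d{dt}\|x_t\|^2\le2\langle x_t,Ay_t\rangle\le4\alpha\|x_t\|^2 .$$
Hence $\|x_t\|\le\ell e^{2\alpha t}$, and the solution exists on $[0,T]$.

We can choose the same $\alpha$ and $\ell$ for all $N$. All the solutions then lie in one ball, on which the drifts have a common Lipschitz constant $L$. Subtracting the equations gives
$$\|y^N_t-y_t\|\le\sup_r\|\xi^N_r-\xi_r\|+\int_0^T\|(A_N-A)y_r\|\,dr+L\int_0^t\|y_r^N-y_r\|\,dr .$$
The first term on the right tends to $0$ by assumption, and the second by dominated convergence. Gronwall's inequality finishes the proof. ∎

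### 2.2 Convergence of the inputs

Equip $\mathbb R^3\times C[0,T]$ with the norm given by $|(x,g)|^2=|x|^2+\|g\|_\infty^2$. Let $\nu_N$ be the empirical law of the $N$ points $(\sigma^i,u^i,Y_0^i,B^i)$. Let $\nu$ be the law of $(\sigma,u,y_0,b)$, where $b$ is a scalar Brownian motion independent of $(\sigma,u,y_0)$.

**Lemma 2.** *For almost every realization of $(\nu_N)$, there are $\zeta_N\sim\nu_N$ and $\zeta\sim\nu$ on an auxiliary probability space such that $\zeta_N\to\zeta$ a.s. and in $L^2$.*

*Proof.* We use the following law of large numbers. An average of $N$ independent centred variables with uniformly bounded fourth moments has fourth moment $O(N^{-2})$. By Borel–Cantelli it tends to $0$ a.s., whatever the dependence between different $N$.

*Case (ii).* The $N$ points are independent. For bounded continuous $\varphi$, the mean of $\int\varphi\,d\nu_N$ is
$$\int\mathbb E\,\varphi(x,u,y_0,b)\,\mu_N(dx),$$
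which tends to $\int\varphi\,d\nu$. Applying the law of large numbers to countably many $\varphi$ shows that $\nu_N\to\nu$ weakly, a.s.

The second moment of each of the four components also converges a.s. For $\sigma^i$ this follows from boundedness, for $u^i$ and $\|B^i\|_\infty$ from the law of large numbers, and for $Y_0^i$ from (2).

Fix such a realization. Skorokhod's representation gives $\zeta_N\to\zeta$ a.s., and we know that $\mathbb E|\zeta_N|^2\to\mathbb E|\zeta|^2$. Fatou's lemma applied to $2|\zeta_N|^2+2|\zeta|^2-|\zeta_N-\zeta|^2\ge0$ gives convergence in $L^2$.

*Case (i).* We reduce to case (ii). Let $M$ be the $N\times2$ matrix with columns $v$ and $X_0$. The preceding argument, applied to its i.i.d. rows, gives $\Sigma_N:=M^\top M/N\to\Sigma$ a.s. For $N\geq2$, take an $N\times2$ standard Gaussian matrix $\Gamma_0$, independent of everything else, and put
$$C_N=(\Gamma_0^\top\Gamma_0/N)^{-1/2}\,\Sigma_N^{1/2}.$$
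Then $C_N\to\Sigma^{1/2}$ a.s.

The matrices $M$ and $\Gamma_0C_N$ have the same Gram matrix. Gram–Schmidt therefore gives an orthogonal matrix $O$, a measurable function of $(M,\Gamma_0)$, with $M=O\Gamma_0C_N$. Thus
$$GM=\Gamma C_N,\qquad\text{where }\Gamma:=GO\Gamma_0 .$$
By Haar invariance, $GO$ is independent of $(M,\Gamma_0)$, so $\Gamma$ is standard Gaussian. It is independent of $B$, because $B=GW$ is independent of $(G,M,\Gamma_0)$.

Apply the argument of case (ii) with the rows of $\Gamma$ as the pairs. Then multiply the pair component of $\zeta_N$ on the right by $C_N$, and that of $\zeta$ by $\Sigma^{1/2}$. These matrices are constants on the auxiliary space, so both modes of convergence are preserved. The rows of $GM$ are $(u^i,Y_0^i)$, so the resulting laws are $\nu_N$ and $\nu$. ∎

### 2.3 Both systems are instances of (4)

**Existence and uniqueness.** Let $H$ be the $L^2$ space of any probability space carrying $(\sigma,u,y_0,b)\sim\nu$. Set
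$$Ax=\sigma x+\langle u,x\rangle u,\qquad \xi_t=y_0+\beta^{-1/2}b_t. \tag{5}$$
For any continuous $(R,K)$ with $K(t)\ge0$, the linear equation
$$y_t=\xi_t+\int_0^t\big((\sigma-f'(K(r)))\,y_r+R(r)u\big)\,dr \tag{6}$$
has a unique solution in $C([0,T];H)$. By variation of constants, it is
$$y_t=m_t+\beta^{-1/2}\int_0^tP_{r,t}\,db_r .$$
Given $(\sigma,u,y_0)$, the stochastic integral is centred and its covariance is given by Itô's isometry. So system (3) says exactly that this $y$ satisfies
$$R(t)=\langle u,y_t\rangle,\qquad K(t,s)=\langle y_t,y_s\rangle. \tag{7}$$
Under (7), equations (6) and (4) coincide. Hence every solution of (3) arises through (7) from a solution of (4). Conversely, a solution of (4) defines a solution of (3) through (7). By Lemma 1, system (3) has exactly one solution.

**Convergence.** Multiplying (1) by $G$ gives, almost surely for all $N$, $i$ and $t$,
$$Y^i_t=Y^i_0+\beta^{-1/2}B^i_t+\int_0^t\big(\sigma^iY^i_r+R^N(r)u^i-f'(K^N(r,r))Y^i_r\big)\,dr. \tag{8}$$
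Fix a realization for which (8) and the conclusion of Lemma 2 hold, and for which the paths $B^1,\dots,B^N$ are distinct for each $N$. Take $H$ to be the $L^2$ space of the auxiliary space in Lemma 2.

Write $\zeta_N=(\sigma_N,u_N,y_0^N,b^N)$. It equals the point $(\sigma^i,u^i,Y^i_0,B^i)$ at an index $i=\iota_N$ that is uniform on $\{1,\dots,N\}$. Put $y^N_t=Y_t^{\iota_N}\in H$. Then
$$R^N(t)=\langle u_N,y^N_t\rangle,\qquad K^N(t,s)=\langle y_t^N,y_s^N\rangle. \tag{9}$$
So (8) says that $y^N$ solves (4), with $A_N$ and $\xi^N$ built from $\zeta_N$ as in (5).

By Lemma 2, $u_N\to u$ in $H$ and $\xi^N\to\xi$ uniformly. The $\sigma_N$ are uniformly bounded and converge a.s., so $\sigma_Nx\to\sigma x$ in $H$ for every $x$, by dominated convergence. Thus the $A_N$ are uniformly bounded and $A_Nx\to Ax$. Lemma 1 gives $y^N\to y$ uniformly, and comparing (9) with (7) proves Theorem A. ∎

## 3. Proof of Theorem B

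By uniqueness, the solution of (3) is defined for all times. Keep $H$ and $A$ as in (5).

**Step 1: removing the confinement.** Differentiating the definition of $m_t$ and using $R(t)=\langle u,m_t\rangle$ gives $m_t'=(A-f'(K(t)))m_t$. Define
$$w(t)=\exp\Big(2\int_0^t\big(f'(K(r))-\theta\big)\,dr\Big),\qquad h(t)=w(t)K(t),\qquad z_t=e^{t(A-\theta)}y_0 .$$
Then $\sqrt{w(t)}\,m_t=z_t$ and $w(t)P_{r,t}^2=w(r)e^{-2(\theta-\sigma)(t-r)}$. So (3) gives
$$h(t)=\|z_t\|^2+\int_0^tk(r)\,w(t-r)\,dr,\qquad k(r):=\beta^{-1}\mathbb E\,e^{-2(\theta-\sigma)r}. \tag{10}$$
Since $z_t\ne0$, we have $K(t)>0$, and
$$\frac{R(t)^2}{\lambda K(t)}=\frac{\langle u,z_t\rangle^2}{\lambda\|z_t\|^2}\cdot\frac{\|z_t\|^2}{h(t)}. \tag{11}$$

If $\rho=0$, the first equation in (3) reads $R(t)=\lambda\int_0^t\mathbb E[P_{r,t}]R(r)\,dr$, so $R\equiv0$ by Gronwall's inequality. From now on let $\rho>0$. We compute the limits of the two factors in (11).

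**Step 2: the first factor.** Let $\phi=u/(\theta-\sigma)$. By independence and $\lambda S(\theta)=1$,
$$\langle u,\phi\rangle=1,\qquad\|\phi\|^2=\lambda|S'(\theta)|,\qquad\langle y_0,\phi\rangle=\rho/\sqrt\lambda>0 .$$
For $x\in H$, Cauchy–Schwarz gives
$$\langle u,x\rangle^2\le\mathbb E\Big[\frac{u^2}{\theta-\sigma}\Big]\,\mathbb E[(\theta-\sigma)x^2]=\mathbb E[(\theta-\sigma)x^2],$$
with equality exactly when $x\in\mathbb R\phi$. Thus the self-adjoint operator $\theta-A$ is non-negative and has kernel $\mathbb R\phi$. By the spectral theorem, $z_t$ converges to the orthogonal projection of $y_0$ onto $\mathbb R\phi$, which is non-zero. Hence
$$\|z_t\|^2\to a\ \text{ for some }a>0,\qquad\frac{\langle u,z_t\rangle^2}{\lambda\|z_t\|^2}\to\frac1{\lambda\|\phi\|^2}=\frac1{\lambda^2|S'(\theta)|}. \tag{12}$$
Also $\|z_t\|\le\|y_0\|=1$.

**Step 3: the second factor.** Put $q=1/(2\beta\lambda\kappa)$, so that
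$$\int_0^\infty k(r)\,dr=\frac{S(\theta)}{2\beta}=q\kappa .$$
It remains to show that $a/h(t)\to(1-q)_+$. We use underlines and overlines for lower and upper limits as $t\to\infty$, with values in $[0,\infty]$.

By definition,
$$(\log w)'=2\big(f'(h/w)-f'(\kappa)\big), \tag{13}$$
so $\kappa w$ always moves towards $h$. We claim that
$$\kappa\underline w\ge\underline h,\qquad\kappa\overline w\le\overline h. \tag{14}$$
Let $c>0$ satisfy $\kappa c<\underline h$, and choose $\kappa'>\kappa$ with $\kappa'c<\underline h$. For large $t$, the inequality $w(t)\le c$ forces $h/w\ge\kappa'$, and hence $(\log w)'\ge2(f'(\kappa')-f'(\kappa))>0$. So $w$ eventually enters $[c,\infty)$ and stays there.

Likewise, if $\kappa c>\overline h$, choose $\kappa'\in(0,\kappa)$ with $\kappa'c>\overline h$. For large $t$, the inequality $w(t)\ge c$ forces $(\log w)'\le2(f'(\kappa')-f'(\kappa))<0$, so $\overline w\le c$. This proves (14).

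Fatou's lemma in (10), followed by (14), gives
$$\underline h\ \ge\ a+q\kappa\underline w\ \ge\ a+q\underline h. \tag{15}$$

*Suppose $q\ge1$.* Since $a>0$, inequality (15) forces $\underline h=\infty$. Thus $a/h\to0$.

*Suppose $q<1$.* We first check that $w$ is bounded. Choose $L>w(0)=1$ with $1+q\kappa L<\kappa L$. At a first time when $w=L$, equation (10) would give $h\le1+q\kappa L<\kappa w$. Then $w'<0$ by (13), which is impossible at such a time.

So $w$ is bounded, and by (10) so is $h$. The reverse Fatou lemma and (14) now give
$$\overline h\ \le\ a+q\kappa\overline w\ \le\ a+q\overline h .$$
Together with (15), this shows that $h\to a/(1-q)$.

In both cases $a/h\to(1-q)_+$. With (11) and (12), this proves Theorem B. ∎

## 4. Proof of Corollary C

For the semicircle law and $x>\sigma_\star$,
$$S(x)=\frac2{x+\sqrt{x^2-\sigma_\star^2}},\qquad S'(x)=-\frac{S(x)}{\sqrt{x^2-\sigma_\star^2}}.$$
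Since $\lambda>\sigma_\star/2$, we have $\tilde\lambda>\sigma_\star$ and $\sqrt{\tilde\lambda^2-\sigma_\star^2}=\lambda-\sigma_\star^2/(4\lambda)$. Therefore
$$S(\tilde\lambda)=\frac1\lambda,\qquad\frac1{\lambda^2|S'(\tilde\lambda)|}=1-\frac{\sigma_\star^2}{4\lambda^2}.$$
As $f'(x)=x$, Theorem B applies with $\theta=\kappa=\tilde\lambda$ and $q=1/(2\beta\lambda\tilde\lambda)$.

It remains to match the thresholds. The function $\psi(s)=s-\beta^{-1}S(s/2)$ is odd on $\{|s|\ge2\sigma_\star\}$. On $[2\sigma_\star,\infty)$ it increases strictly from $2\sigma_\star-2/(\beta\sigma_\star)$ to $\infty$. If $\beta<\sigma_\star^{-2}$, it therefore has exactly two roots, $\pm s_\beta$. Otherwise it is positive on $(2\sigma_\star,\infty)$.

In both cases, $2\tilde\lambda>s_\beta$ holds if and only if $\psi(2\tilde\lambda)>0$. Since $\psi(2\tilde\lambda)=2\tilde\lambda(1-q)$, this is the condition $q<1$. ∎

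## References

[BDG] G. Ben Arous, A. Dembo, A. Guionnet, *Aging of spherical spin glasses*, Probab. Theory Related Fields 120 (2001), 1–67.

[BM] A. Bodin, N. Macris, *Rank-one matrix estimation: analytic time evolution of gradient descent dynamics*, Conference on Learning Theory, 2021.

[BN] F. Benaych-Georges, R. R. Nadakuditi, *The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices*, Adv. Math. 227 (2011), 494–521.

[CD] L. F. Cugliandolo, D. S. Dean, *Full dynamical solution for a spherical spin-glass model*, J. Phys. A 28 (1995), 4213–4234.

[CDFM] M. Coghi, J.-D. Deuschel, P. K. Friz, M. Maurelli, *Pathwise McKean–Vlasov theory with additive noise*, Ann. Appl. Probab. 30 (2020); arXiv:1812.11773.

[D] R. M. Dudley, *Real Analysis and Probability*, Cambridge University Press, 2002.

[FMWW] Z. Fan, T. Misiakiewicz, L. Wang, G. G. Wen, *Dynamical mean-field limit and replica-symmetric free energy for the orthogonally-invariant SK model*, arXiv:2607.10102 (2026).

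[GGY] R. Gheissari, C. Grant, T. Yu, *Mixing times of Langevin dynamics for spiked matrix models*, arXiv:2604.20008 (2026).

[LSS] T. Liang, S. Sen, P. Sur, *High-dimensional asymptotics of Langevin dynamics in spiked matrix models*, arXiv:2204.04476. Numbering and comparisons refer to the April 2022 version.

[T] H. Tanaka, *Limit theorems for certain diffusion processes with interaction*, in Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 469–488.
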